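\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\W}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\Q}{\mathsf Q}
\newcommand{\leg}[1]{\left(\tfrac{#1}{3}\right)}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A Capparelli identity with triality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Capparelli's product can be written as a sum involving two copies of the Rogers--Ramanujan function. We evaluate the sum with three copies, and its Andrews--Gordon analogue at every level $k$. This gives two infinite families of modular Nahm sums, of rank $4k$. The identities are equivariant for the group $S_3$ permuting the three copies. A transposition yields further families of Rogers--Ramanujan type identities, and a $3$-cycle yields, at level one, two of the Kanade--Russell identities modulo $9$. We prove this by showing that the sums are characters for a lisse, classically free quotient of the subregular $W$-algebra of type $G_2$.
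\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Historical background}
We write $(a;q)_n=\prod_{j=0}^{n-1}(1-aq^j)$, $(a_1,\dots,a_s;q)_n=\prod_i(a_i;q)_n$ and $(q)_n=(q;q)_n$. The Rogers--Ramanujan identities evaluate
\[
F(x;q)=\sum_{m\ge0}\frac{x^mq^{m^2}}{(q)_m}
\]
at $x=1$ and $x=q$, and Andrews \cite{And} extended them to $k$-fold sums. Lepowsky and Wilson \cite{LW} explained the identities through affine Lie algebras. Feigin and Stoyanovsky \cite{FS} gave another explanation: the $k$-fold sum is the Hilbert series of the algebra generated by the coefficients of one series $h(z)$ subject to $h(z)^{k+1}=0$, and it is also a character of a Virasoro minimal model.

Two later discoveries have played a central role in the subject: Capparelli's identity and the identities of Kanade and Russell. Our aim is to place them in one picture and to prove the new identities which this picture contains. We first recall both.

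\subsection{Capparelli's identity}
Capparelli's identity \cite{Cap} was refined by Alladi, Andrews and Gordon \cite{AAG}, and Dousse \cite{Dou} related the refinement to Primc's identity from crystal base theory. In her normalisation, the three-coloured Capparelli partitions have generating function $(-q;q)_\infty(-aq,-dq;q^2)_\infty$. For $d=1/a$, which includes the original identity, this product has the expansion
\begin{equation}\label{eq:cap}
\sum_{n\ge0}\frac{q^{n^2}}{(q)_n}F(aq^n;q)F(q^n/a;q)=(-q;q)_\infty(-aq,-q/a;q^2)_\infty .
\end{equation}
This is the level one case of E.~Feigin's fermionic formula \cite{Fei} for the vacuum modules of $A_1^{(1)}$. We think of each factor $F$ as a \emph{leg} attached to the summation index $n$. The Rogers--Ramanujan sum has no leg, and Capparelli's has two.

\subsection{The Kanade--Russell identities}
Kanade and Russell \cite{KR} conjectured three symmetric partition identities modulo $9$. In the form found by Kur\c{s}ung\"oz \cite{Kur}, the first and the third read
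\begin{align}
\sum_{n\ge0}\frac{q^{n^2}}{(q)_n}F(q^{3n};q^3)&=\frac1{(q,q^3,q^6,q^8;q^9)_\infty},\label{eq:kr1}\\
\sum_{n\ge0}\frac{q^{n^2+2n}}{(q)_n}F(q^{3n+3};q^3)&=\frac1{(q^3,q^4,q^5,q^6;q^9)_\infty}.\label{eq:kr3}
\end{align}
Tsuchioka \cite{Tsu} proved a coefficientwise inequality with vertex operators. The conjectures were recently settled with $q$-series methods by Mizuno \cite{Miz} and Xia \cite{Xia}.

Our starting point is that $F(q^{3n};q^3)$ is the trace of a cyclic permutation of three legs. This suggests that there should be an identity with three legs, of which \eqref{eq:kr1} is a twisted form.

\subsection{Statement of results}
Fix $k\ge1$, and put $\kappa=k+2$ and $\Q(a,b)=a^2+ab+b^2$. The letters $N,M$ in the sums below run over the integer sequences $N_1\ge\dots\ge N_k\ge N_{k+1}=0$. We set $|N|=\sum N_c$, $\|N\|^2=\sum N_c^2$ and $(q)_N=\prod_c(q)_{N_c-N_{c+1}}$. For $r\in\{0,1\}$, a leg of level $k$ is
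\[
\Phi^r_N(q)=\sum_M\frac{q^{\|M\|^2+\sum_{c}M_cN_{k+1-c}+r|M|}}{(q)_M}.
\]
For $k=1$ this is $F(q^{N_1+r};q)$. Our main result is the following.

\begin{theorem}[Three legs]\label{th:main}
For every $k\ge1$,
\begin{align*}
\sum_N\frac{q^{\|N\|^2}}{(q)_N}\Phi_N^0(q)^3&=\frac1{(q)_\infty^4}\sum_{a,b\in\Z}(1+3\kappa a)\,q^{\kappa\Q(a,b)+a+b},\\
\sum_N\frac{q^{\|N\|^2+2|N|}}{(q)_N}\Phi_N^1(q)^3&=\frac{q^{1-k}}{(q)_\infty^4}\sum_{a,b\in\Z}(4a-b)\,q^{\kappa\Q(a,b)+2a+3b}.
\end{align*}
\end{theorem}

The left-hand sides are Nahm sums of rank $4k$ with a positive definite matrix. Up to a power of $q$, the right-hand sides are theta series of weight $2$ with a linear harmonic polynomial, divided by $\eta^4$ (see Section~\ref{sec:theta}). Hence these Nahm sums become modular functions after multiplication by $q^{1/(3\kappa)-1/6}$ and $q^{7/(3\kappa)+k-7/6}$ respectively. At level one we obtain a statement on partitions.

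\begin{corollary}[Combinatorial version]
Let $T(n)$ count the quadruples $(\pi_0,\pi_1,\pi_2,\pi_3)$ of partitions of total weight $n$ such that the parts of each $\pi_i$ differ by at least $2$, and all parts of $\pi_1,\pi_2,\pi_3$ exceed the number of parts of $\pi_0$. Then
\[
\sum_{n\ge0}T(n)q^n=\frac1{(q)_\infty^4}\sum_{a,b\in\Z}(1+9a)q^{3\Q(a,b)+a+b}=1+4q+7q^2+14q^3+26q^4+\cdots .
\]
\end{corollary}

With triples instead of quadruples, the generating function is \eqref{eq:cap} at $a=1$. Exchanging two legs gives infinite products.

\begin{theorem}[Twist by a transposition]\label{th:two}
For every $k\ge1$,
\[
\sum_N\frac{(-1)^{|N|}q^{\|N\|^2+2|N|}}{(q)_N}\Phi_N^1(q)\Phi_N^1(q^2)
=\frac{(q^2,q^{2\kappa-2},q^{2\kappa};q^{2\kappa})_\infty(q^4,q^{6\kappa-4},q^{6\kappa};q^{6\kappa})_\infty}{(q^2;q^2)_\infty^2}
\]
and
\[
\sum_N\frac{(-1)^{|N|}q^{\|N\|^2}}{(q)_N}\Phi_N^0(q)\Phi_N^0(q^2)
=\frac1{(q^2;q^2)_\infty^2}\Bigg(\sum_{a,b\ \mathrm{even}}-\sum_{a+k,\,b\ \mathrm{odd}}\Bigg)q^{\kappa\Q(a,b)+a+b}.
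\]
For even $k$, the last expression equals
\[
\frac{(q^\kappa;q^\kappa)_\infty\,(q^{3\kappa-2},q^{3\kappa+2},q^{6\kappa};q^{6\kappa})_\infty}{(-q^\kappa;q^\kappa)_\infty\,(q^2;q^2)_\infty^2}.
\]
\end{theorem}

The same proof covers the remaining conjugacy class. For $k=1$ it recovers \eqref{eq:kr1} and \eqref{eq:kr3}.

\begin{theorem}[Twist by a $3$-cycle]\label{th:three}
For every $k\ge1$,
\begin{align*}
\sum_N\frac{q^{\|N\|^2}}{(q)_N}\Phi_N^0(q^3)&=\frac{(q^\kappa;q^\kappa)_\infty(q^{\kappa-1},q^{\kappa+1},q^{2\kappa-1},q^{2\kappa+1},q^{3\kappa};q^{3\kappa})_\infty}{(q)_\infty(q^3;q^3)_\infty},\\
\sum_N\frac{q^{\|N\|^2+2|N|}}{(q)_N}\Phi_N^1(q^3)&=\frac{(q,q^2,q^3,q^{3\kappa-3},q^{3\kappa-2},q^{3\kappa-1},q^{3\kappa},q^{3\kappa};q^{3\kappa})_\infty}{(q)_\infty(q^3;q^3)_\infty}.
\end{align*}
\end{theorem}

All six identities come from one structural theorem. Put $h(z)=\sum_{n\ge1}h(-n)z^{n-1}$, and define $e_1(z),e_2(z),e_3(z)$ in the same way. Let $A_k$ be the polynomial ring in their coefficients, modulo the coefficients of
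\begin{equation}\label{eq:rel}
e_i(z)^a\,h(z)^b\qquad(a+b=k+1,\ i=1,2,3).
\end{equation}
It has two gradings, given by $\deg_re_i(-n)=n+r$ and $\deg_rh(-n)=n+2r$. The group $S_3$ permutes the $e_i$ and acts on $h$ by the sign.

\begin{theorem}\label{th:voa}
The subregular $W$-algebra of type $G_2$ and level $k-2$ has a quotient $\W_k$, with a module $\mathcal N_k$, such that
\[
\W_k\cong(A_k,\deg_1),\qquad \mathcal N_k\cong(A_k,\deg_0)
\]
as graded representations of $S_3$. The vertex algebra $\W_k$ is lisse and classically free.
\end{theorem}

Here \emph{lisse} means that Zhu's $C_2$-algebra is finite-dimensional. \emph{Classically free} means that its arc algebra maps isomorphically onto the associated graded of the vertex algebra for Li's filtration \cite{vEH}.

Several known ideas enter the proof. The filtration of Section~\ref{sec:sum} goes back to \cite{FS}, and the interaction between $h$ and one leg appears in \cite{FJMMT,Fei}. Lemma~\ref{lem:urod} is a filtered form of the Urod construction of Bershtein, Feigin and Litvinov \cite{BFL} and of Arakawa, Creutzig and Feigin \cite{ACF}. We apply it to $G_2$ at level $-2$, a level studied by Arakawa, Dai, Fasquel, Li and Moreau \cite{ADFLM}. Kazhdan--Lusztig polynomials on the subregular cell were computed by Krylov and Suzuki \cite{KS}; we verify directly the ones we need.

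The paper proceeds as follows. Section~\ref{sec:sum} identifies the sums with traces on $A_k$, and Section~\ref{sec:m} realises $A_k$ inside a standard module of $G_2^{(1)}$. Section~\ref{sec:ds} concerns Drinfeld--Sokolov reduction. Sections~\ref{sec:kl} and \ref{sec:theta} compute the characters, and Section~\ref{sec:proof} completes the proofs. Section~\ref{sec:disc} contains some open questions.

\section{The sum side}\label{sec:sum}

For $\sigma\in S_3$, let
\[
S^r_\sigma=\sum_N\frac{\sgn(\sigma)^{|N|}q^{\|N\|^2+2r|N|}}{(q)_N}\prod_{\ell}\Phi^r_N(q^\ell),
\]
where $\ell$ runs over the cycle lengths of $\sigma$. These are the six sums in the theorems.

Let $\beta_0,\dots,\beta_3$ be roots of $D_4$ with $(\beta_0,\beta_i)=1$ and $(\beta_i,\beta_j)=0$ for distinct $i,j\ge1$. They are linearly independent, and their root vectors $E_0,\dots,E_3$ span an abelian subalgebra. Let $B$ be the basic module of $D_4^{(1)}$, and let $U_k^0\subset B^{\otimes k}$ be the space generated from the vacuum $\one$ by the $E_i(-n)$, $n\ge1$. On $B$ we have $E_i(z)^2=E_0(z)E_i(z)=0$. Hence $h\mapsto E_0$, $e_i\mapsto E_i$ defines a surjection $A_k\to U_k^0$.

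\begin{proposition}\label{prop:sum}
This surjection is bijective, and the trace of $\sigma q^{\deg_r}$ on $A_k$ is $S^r_\sigma$.
\end{proposition}

\begin{proof}
Consider the part of the polynomial ring of degree $m_0$ in $h$ and $m_i$ in $e_i$. A linear form $\xi$ in its graded dual is encoded by the polynomial
\[
G=\xi\Big(\prod_{j\le m_0}h(z_{0j})\prod_{i=1}^3\prod_{j\le m_i}e_i(z_{ij})\Big),
\]
which can be any polynomial symmetric in each of the four families of variables. The form $\xi$ factors through $A_k$ if and only if $G$ vanishes whenever $k+1$ variables, taken from family $0$ and one other family, coincide.

A \emph{type} is a quadruple $T=(\lambda^0,\dots,\lambda^3)$, where $\lambda^i$ is a partition of $m_i$. Its \emph{height} is the sum of the positions of the $\lambda^i$ in increasing lexicographic order. Let $G_T$ be obtained by making the variables of family $i$ equal in clusters whose sizes are the parts of $\lambda^i$. It belongs to the ring $R_T$ of polynomials in the cluster variables which are symmetric in clusters of the same family and size. For $G\in A_k^*$ it vanishes if some part exceeds $k$. If all parts are at most $k$, write $|y|$ for the size of a cluster $y$ and put
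\[
\Delta_T=\prod_{\{y,y'\}}(y-y')^{2\min(|y|,|y'|)}\prod_{(y,y_0)}(y-y_0)^{\max(0,|y|+|y_0|-k)}.
\]
The first product is over pairs in the same family. In the second, $y_0$ lies in family $0$ and $y$ does not.

\emph{Step 1: if $G\in A_k^*$ vanishes on all types of greater height than $T$, then $\Delta_T$ divides $G_T$.}
Let $y,y'$ be clusters of the same family, of sizes $a\le b$. Split $y$ into free variables $y_1,\dots,y_a$. Setting $y_1=y'$ gives a type of greater height, so $G$ vanishes there. As $G$ is symmetric in the $b+1$ variables which have become equal, their first partial derivatives are equal on this locus and have sum zero. So $(y_1-y')^2$ is a factor, and by symmetry so is $\prod_j(y_j-y')^2$.

Next let $y_0$ be a cluster of size $b$ in family $0$, and split a cluster of size $a$ from another family. The polynomial vanishes when any $k+1-b$ of the $y_j$ equal $y_0$. So each of its monomials in the $y_j-y_0$ involves at least $a+b-k$ of these differences. This proves the claim.

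\emph{Step 2: each element of $\Delta_TR_T$ is $G_T$ for some $G\in(U_k^0)^*$ which vanishes on all other types of height at least that of $T$.}
By the Frenkel--Kac construction and the linear independence of the $\beta_i$, the linear forms on $B$ give exactly the polynomials
\[
g\prod_i\prod_{j<j'}(z_{ij}-z_{ij'})^2\prod_{i\ge1}\prod_{j,j'}(z_{ij}-z_{0j'}),
\]
with $g$ symmetric in each family. Let $N,M^1,M^2,M^3$ be the conjugates of $\lambda^0,\dots,\lambda^3$. Take a form $\xi_1\otimes\dots\otimes\xi_k$, where $\xi_c$ involves $N_{k+1-c}$ variables of family $0$ and $M^i_c$ variables of family $i$, and has symmetric factor $g_c$. The resulting $G$ is a sum over the colourings of the variables with $k$ colours having these multiplicities.

A colouring contributes to $G_{\widetilde T}$ only if the colours in each cluster are distinct. This forces $\widetilde\lambda^i\le\lambda^i$ in the dominance order for every $i$, which gives the required vanishing. For $\widetilde T=T$, it forces a cluster of size $a$ to have the colours $1,\dots,a$ in the families $i\ge1$, and $k+1-a,\dots,k$ in family $0$. Thus $G_T$ is a nonzero multiple of $\Delta_T\prod_cg_c$. The specialised $g_c$ provide the power sums over the clusters of one family having size at least any given bound. These generate $R_T$.

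By the two steps, $(U_k^0)^*=A_k^*$, and the associated graded for the height filtration is $\bigoplus_T\Delta_TR_T$. The degree of $\Delta_T$ plus the number of variables of $G$ is
\[
\|N\|^2+\sum_i\Big(\|M^i\|^2+\sum_cM^i_cN_{k+1-c}\Big),
\]
and $R_T$ has Hilbert series $1/((q)_N\prod_i(q)_{M^i})$. The filtration is stable under $S_3$, which permutes the families $1,2,3$ and multiplies by $\sgn^{|N|}$. Taking traces gives $S^r_\sigma$.
\end{proof}

\section{A nilpotent subalgebra of $G_2$}\label{sec:m}

Let $\g$ be of type $G_2$, with simple roots $\alpha_1$ (long) and $\alpha_2$ (short), and highest root $\theta$. The coroot $\theta^\vee$ grades $\g=\g_{-2}\oplus\dots\oplus\g_2$. The Levi subgroup is $G_0=GL_2$, the space $\g_{-1}$ is the space of binary cubics (twisted by a power of the determinant), and $\g_{-2}=\C h$. The cubes $v^3$ are long root vectors, and we normalise $h$ so that $[v^3,v'^3]=\det(v,v')^3h$.

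Choose $v_1+v_2+v_3=0$ in $\C^2$ with $\det(v_1,v_2)=1$, and put $e_i=v_i^3$. Then $f=e_1+e_2+e_3$ is a subregular nilpotent element, and our grading is its Dynkin grading. Its centraliser in $\g$ is
\[
\m=\langle e_1,e_2,e_3,h\rangle,\qquad [e_1,e_2]=[e_2,e_3]=[e_3,e_1]=h .
\]
Its stabiliser in $G_0$ is $S_3$, which permutes the $e_i$ and acts on $h$ by the sign.

Let $\m_-=t^{-1}\m[t^{-1}]$ and $U_k=U(\m_-)\one\subset L(k\Lambda_0)$. Let $I_k$ be the left ideal of $U(\m_-)$ generated by the coefficients of the series \eqref{eq:rel}.

\begin{proposition}\label{prop:m}
\textup{(i)} If the fields $e_i(z)^{k+1}$ vanish on a smooth $\m[t^{\pm1}]$-module, then $I_k$ kills every vector killed by $\m[t]$.

\textup{(ii)} We have $U_k=U(\m_-)/I_k$, and $U_k\cong A_k$ as bigraded representations of $S_3$.
\end{proposition}

\begin{proof}
For $j\ne i$ we have $[e_j(0),e_i(z)]=\pm h(z)$, and $h$ is central. So all the fields $e_i(z)^ah(z)^b$ with $a+b=k+1$ vanish. The modes occurring in one such field commute with each other, and (i) follows.

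Since the $e_i$ are long root vectors, (i) applies to $L(k\Lambda_0)$, and $U_k$ is a quotient of $U(\m_-)/I_k$. The associated graded of the latter for the PBW filtration is an equivariant quotient of $A_k$. It remains to show that $\dim U_k\ge\dim A_k$ in each bidegree.

Embed $\g$ in $D_4$ as the fixed points of triality, so that $L(k\Lambda_0)\subset B^{\otimes k}$. The degree $-1$ part of $D_4$ is $\C^2\otimes\C^2\otimes\C^2$, with its action of $SL_2^3$, and $e_i=v_i\otimes v_i\otimes v_i$. Choose bases $(v_i,v_i')$ of $\C^2$. Let $g_c\in SL_2^3$ act on the $i$th factor by $v_i\mapsto cv_i$ and $v_i'\mapsto c^{-1}v_i'$. It fixes $h$. The vectors $c\,g_ce_i$ are polynomial in $c$, and at $c=0$ they are nonzero multiples of
\[
v_1\otimes v_2'\otimes v_3',\qquad v_1'\otimes v_2\otimes v_3',\qquad v_1'\otimes v_2'\otimes v_3 .
\]
These three vectors and $h$ are root vectors as in Section~\ref{sec:sum}. The rank of a family of vectors cannot increase under specialisation. Hence $\dim U_k\ge\dim U_k^0=\dim A_k$.
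\end{proof}

\section{Drinfeld--Sokolov reduction}\label{sec:ds}

\subsection{The two reductions}
For a smooth $\widehat\g$-module $M$, let $H_+(M)$ be the cohomology of the Drinfeld--Sokolov complex $M\otimes\Lambda$ attached to $f$. Here $\Lambda$ is the ghost system of $\g_{>0}$. The $W$-algebra $\W^\ell$ is $H_+$ of the universal affine vertex algebra $V^\ell$.

The ``$-$'' reduction $H_-(M)$ of \cite{FKW,Ar1} is the cohomology of the same complex after a twist by spectral flow. In it, $Xt^n$ with $X\in\g_j$ acts as $\overline Xt^{n+j}$ (plus a constant when $j=0$), where $X\mapsto\overline X$ is the Weyl element of the $\mathfrak{sl}_2$-triple of $f$. The ghosts are twisted accordingly. If $M$ is a module over a quotient $V$ of $V^\ell$, then $H_\pm(M)$ are modules over $H_+(V)$. For the modules below, $S_3$ acts compatibly on everything. We use the following results.

\begin{enumerate}
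\item[(R1)] \cite[\S4]{KW} The algebra $\W^\ell$ is realised inside the vertex algebra generated by the currents $\widehat X=X+(\text{ghost terms})$, $X\in\g_{\le0}$. Give $\widehat X$ \emph{degree} $j$ if $X\in\g_{-j}$. Then $\W^\ell$ is freely generated by fields
\[
J^X=\widehat X+(\text{terms of smaller degree}),\qquad X\in\m\cap\g_{-j},
\]
of conformal weight $j+1$.
\item[(R2)] \cite[\S4]{Ar2} On $\g$-integrable modules of category $\mathcal O$, the cohomology $H_+$ is concentrated in one degree. So $H_+$ is exact there.
\item[(R3)] \cite[\S5]{Ar1} The same holds for $H_-$ on $\g_0$-integrable modules of category $\mathcal O$. Let $M$ be the generalised Verma module induced from a finite-dimensional simple $\g_0$-module $E$. Then $H_-(M)$ is generated by its lowest weight space, which is $E\otimes\one$, and its graded dimension is $\dim E/(q)_\infty^4$.
\end{enumerate}

By averaging, we may take $X\mapsto J^X$ to be equivariant. By (R1), degree filters $\W^\ell$, and $\gr\W^\ell$ is the vertex algebra $U(\m_-)$ of currents of $\m$. Conformal weight on it is $\deg_1$.

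A module generated by a subspace is filtered in the same way, by the degree of polynomials in the modes of the $J^X$. Its associated graded is a module over $\gr\W^\ell$. If the generating subspace is the lowest weight space $E$, then the modes which do not raise the weight kill $E$ in the associated graded. The latter is then a quotient of $U(\m_-)\otimes E$ with the grading $\deg_0$, where $X(-n)$ stands for the mode of $J^X$ raising the weight by $n$.

\subsection{A lower bound}
In the next lemma, the pair $(M,H)$ is $(L(-2\Lambda_0),H_+)$ or $(L(-\Lambda_1),H_-)$. Both modules have level $-2$. Let $m$ be the highest weight vector of $M$, and let
\[
\mathsf z=m\otimes\one\otimes\one\in M\otimes L(k\Lambda_0)\otimes\Lambda .
\]

\begin{lemma}\label{lem:urod}
Assume that $H(M)\ne0$. Then $\mathsf z$ is a cocycle. Let $P$ be a polynomial of degree $p$ in the modes of the $J^X$. Let $\overline P$ be its part of degree $p$, with $J^X$ replaced by the current $X$ of $L(k\Lambda_0)$, twisted in the second case. If $\overline P\one\ne0$, then $P\mathsf z$ is not a coboundary.
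\end{lemma}

\begin{proof}
By (R2) and (R3), the class of $m\otimes\one$ generates $H(M)$, so it is nonzero. Grade the complex through the factor $L(k\Lambda_0)$ alone, so that the currents of $\g_{-j}$ on this factor have degree $j$. The differential is $d_M+d'$, where $d_M$ is the differential for $M$ and $d'$ lowers the degree. Each term of $d'$ kills one of the two vacua, so $\mathsf z$ is a cocycle. By (R1), the component of highest degree in $P\mathsf z$ is $m\otimes\overline P\one\otimes\one$, of degree $p$.

Suppose that $P\mathsf z=(d_M+d')y$. If the top component of $y$ has degree greater than $p$, it is killed by $d_M$. It lies in a ghost degree where $d_M$ has no cohomology, so it equals $d_My'$. Replacing $y$ by $y-(d_M+d')y'$ lowers its top degree. After finitely many steps, $y$ has degree at most $p$. Then $m\otimes\overline P\one\otimes\one$ is a $d_M$-coboundary, which is a contradiction.
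\end{proof}

\subsection{Traces}
Let $\zeta=e^{i\pi/3}$. We identify the weight lattice with $\mathsf P=\Z[\zeta]$, so that
\[
\alpha_1=2\zeta-1,\quad\alpha_2=\zeta^{-1},\quad\omega_2=1,\quad\theta=\omega_1=1+\zeta,\quad\rho=2+\zeta,\quad(\nu,\nu)=\tfrac23|\nu|^2 .
\]
The Weyl group $W$ consists of the maps $\nu\mapsto u\nu$ and $\nu\mapsto u\bar\nu$ with $u^6=1$. For $\nu=m+n\zeta$, put $\eta(\nu)=(-1)^n$ and
\[
\langle\nu\rangle_{1}=\re(\zeta\nu),\qquad\langle\nu\rangle_{(12)}=\eta(\nu),\qquad\langle\nu\rangle_{(123)}=\leg{m-n},
\]
where the last symbol is Legendre's. Let $D_\sigma=\prod_{n\ge1}\det(1-\sigma q^n\,|\,\m)$. For the three classes this is $(q)_\infty^4$, $(q^2;q^2)^2_\infty$ and $(q)_\infty(q^3;q^3)_\infty$. We write $\doteq$ for equality up to a nonzero constant times a power of $q$, and $\widehat R$ for the affine Weyl denominator, normalised so that the Verma module of highest weight $\mu-\widehat\rho$ has character $e^\mu/\widehat R$.

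\begin{proposition}\label{prop:trace}
Let $M$ be a highest weight module with integral highest weight of level $\kappa-4$, where $\kappa>0$. Let $c(\nu)$ be the coefficient of the weight with finite part $\nu$ in $\widehat R\ch M$. Take $(H,r)=(H_+,1)$ if $M$ is $\g$-integrable, or $(H,r)=(H_-,0)$ if $M$ is $\g_0$-integrable. Then
\[
\tr_{H(M)}\sigma q^{L_0}\doteq\frac1{D_\sigma}\sum_{\nu\in\mathsf P}c(\nu)\,\langle\nu\rangle_\sigma\,q^{|\nu-r\kappa\theta|^2/3\kappa}.
\]
\end{proposition}

\begin{proof}
The Casimir operator shows that a highest weight $\nu-\rho$ occurs at energy $|\nu|^2/3\kappa$, up to a constant. A transposition and a $3$-cycle are conjugate in $G_0$ to torus elements on which $\alpha_1$ is $1$ and $\alpha_2$ is a primitive square or cube root of unity. By Weyl's formula for $\g_0$, the trace of $\sigma$ on the simple $\g_0$-module of highest weight $\nu-\rho$ is therefore a fixed nonzero multiple of $\langle\nu\rangle_\sigma-\langle s_2\nu\rangle_\sigma$.

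For a generalised Verma module, comparing dimensions in (R3) gives $\gr H_-(M)=U(\m_-)\otimes E$. This proves the formula in that case.

For the Weyl module induced from a simple $\g$-module $V$, the complex splits as in \cite[\S4]{KW}. One tensor factor has trivial cohomology. The other is freely generated from $V$ by the creation modes of the $\widehat X$ and of the ghosts dual to $\g_{>0}$, and has finite-dimensional weight spaces. For $j=1,2$, the currents of $\g_{-j}$ start in weight $j+1$ and the corresponding ghosts in weight $j$. Also $\g_0\cong\m$ as representations of $S_3$. Apart from the energy of $V$, the Euler characteristic is thus
\[
D_\sigma^{-1}\,\tr_V(\sigma q^{-\theta^\vee})\,\det(1-\sigma q\,|\,\g_{-1})\det(1-\sigma q^2\,|\,\g_{-2}).
\]
By Weyl's formula, this is the expression found for $H_-$, with each term multiplied by $q^{-\langle\nu-\rho,\theta^\vee\rangle}$. Completing the square gives the formula with $r=1$.

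Both sides are additive in exact sequences. Modulo a given power of $q$, only finitely many highest weights contribute to either side, since the exponents tend to infinity with $|\nu|$. The general case follows by descending induction on the highest weight.
\end{proof}

\section{Characters of $G_2^{(1)}$}\label{sec:kl}

\subsection{Kazhdan--Lusztig coefficients}
Let $\widehat W=\langle s_0,s_1,s_2\rangle$, with sign character $\varepsilon$, and let $C'_x=\sum_yP_{y,x}(1)y$ be the Kazhdan--Lusztig basis of $\Z[\widehat W]$. Define $c_x(y)$ by $y=\sum_xc_x(y)C'_x$. For an integral weight $\mu$ of positive level, put
\[
\ch_x(\mu)=\widehat R^{-1}\sum_{y\in\widehat W}c_x(y)e^{y\mu}.
\]
We use the following theorem of Kashiwara and Tanisaki \cite[Theorem 1.1]{KT}. If $\mu$ is dominant and $x$ is longest in its coset modulo the stabiliser of $\mu$, then $\ch_x(\mu)=\ch L(x\mu-\widehat\rho)$. For the other $x$, we have $\ch_x(\mu)=0$ by antisymmetry.

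For $i\in\{0,1\}$, let $\mathcal Y_i$ be the set of elements with a unique reduced expression, this expression beginning with $s_i$. They are the following.
\[
\begin{array}{c|cccccccc}
&x_0&x_1&x_2&x_3&x_4&x_5&x_6&x_*\\\hline
i=0&0&01&012&0121&01212&012121&0121210&01210\\
i=1&10&1&12&121&1212&12121&121210&1210
\end{array}
\]
Join $x_j$ to $x_{j+1}$, join $x_*$ to $x_3$, and join the identity $e$ to $x_i=s_i$. Put $d_x(y)=\varepsilon(xy)c_x(y)$, so that $d_e=1$.

\begin{lemma}\label{lem:rec}
Let $x\in\mathcal Y_i$ and let $s$ be a simple reflection. If $x$ does not end in $s$, then $d_x(ys)=d_x(y)$. If it does, then $d_x(ys)+d_x(y)=\sum d_{x'}(y)$, summed over the neighbours $x'$ of $x$.
\end{lemma}

\begin{proof}
The multiplication rule of \cite{KL} gives $c_x(ys)=-c_x(y)$ in the first case. In the second, it gives $c_x(ys)=c_x(y)+\sum\mu(x,x')c_{x'}(y)$, summed over the $x'$ with $x's>x'$. Here $\mu$ is the symmetric Kazhdan--Lusztig function. By \cite[(2.3.e)]{KL}, a contributing $x'<x$ equals $xs$. A contributing $x'>x$ has a right descent $s'\ne s$, and so equals $xs'$. Its reduced expression is unique, since otherwise $s$ would be a descent too. Hence the contributing $x'$ are the neighbours, and they have $\mu=1$.
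\end{proof}

The long roots span the triangular lattice $\mathsf L=\theta\mathsf P=\{a\bar\theta+b\theta\}$. An element $y=t_\gamma w$, with $\gamma\in\mathsf L$, acts on $\mathsf L$ by $p\mapsto wp+\gamma$. It acts on finite parts of weights of level $\kappa$ by $\nu\mapsto w\nu+\kappa\gamma$.

We define functions of $p=a\bar\theta+b\theta$, using the notation $[\,\cdot\,]$ for an indicator. For $i=0$, let $\chi(p)=3[a\equiv b\bmod3]-1$ and $\psi(p)=4[a,b\text{ even}]-1$, and
\[
A=\frac{|p|^2}{18}+\frac{43}{72}-\frac\chi9-\frac\psi8,\qquad
A'=\frac{|p|^2}{18}-\frac{11}{72}-\frac\chi9+\frac\psi8,\qquad
A''=\frac{|p|^2}9-\frac29+\frac\chi9 .
\]
For $i=1$, let $\chi(p)=3[a-b\equiv1\bmod3]-1$, $\psi(p)=(-1)^a$ and $n(p)=|p-\theta/2|^2$, and
\[
A=\frac n9+\frac5{18}+\frac\chi9-\frac\psi4,\qquad
A'=\frac n9-\frac29+\frac\chi9+\frac\psi4,\qquad
A''=\frac{2n}9-\frac5{18}-\frac\chi9 .
\]

\begin{lemma}\label{lem:d}
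We have $d_{s_0}(y)=A(y0)$ with the function $A$ for $i=0$, and $d_{s_1}(y)=A(y0)+A(y\theta)$ with the function $A$ for $i=1$.
\end{lemma}

\begin{proof}
An element $y$ determines a vertex $y0$, an edge $E=y\{0,\theta\}$, a triangle $T=y\{0,\theta,\bar\theta\}$ and a rhombus $R=T\cup ys_2\{\bar\theta\}$. Write $A(E)$ for the sum of $A$ over $E$, and so on, and put $\delta=[i=0]$. We claim that the values of $d_{x_0},\dots,d_{x_6},d_{x_*}$ at $y$ are
\[
A(y0),\quad A(E)-\delta,\quad A(T)-1-\delta,\quad A''(E),\quad A'(T),\quad A'(E),\quad A'(y0),\quad A''(y0).
\]
These vanish for $y=e$. Indeed $A'$ and $A''$ vanish at $0,\theta,\bar\theta$, while $A$ takes the values $0,\delta,1$ there.

The reflection $s_0$ swaps $0$ and $\theta$, the reflection $s_1$ swaps $\theta$ and $\bar\theta$, and $s_2$ swaps the two triangles on the edge $\{0,\theta\}$. So the relations of Lemma~\ref{lem:rec} reduce to
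\[
(A+A'-A'')(T)=1+\delta,\qquad A(R)-2-\delta=A'(R)=A''(E).
\]
These follow from three facts. The function $\chi$ has sum zero on every triangle, and $\chi(R)=-\chi(E)$. The function $\psi$ has sum zero on every rhombus. Finally, the squared distance to any fixed point has a sum over $R$ equal to twice its sum over $E$, plus $3$. The relations and the initial values determine the $d_x$, so the claim holds.
\end{proof}

\subsection{Two modules}
Let $V_k$ be the vertex subalgebra of $L(-2\Lambda_0)\otimes L(k\Lambda_0)$ generated by the diagonal currents. It is a quotient of $V^{k-2}$.

\begin{lemma}\label{lem:vac}
Let $\mu=(k-2)\Lambda_0+\widehat\rho$. Then $\ch V_k=c\,\ch_e(\mu)+c'\ch_{s_0}(\mu)$ with $c,c'\in\{0,1\}$.
\end{lemma}

\begin{proof}
We have $-2\Lambda_0+\widehat\rho=s_0\mu_0$, where $\mu_0$ is dominant with labels $(1,0,1)$. So $\ch L(-2\Lambda_0)=\ch_{s_0s_1}(\mu_0)$. As $\ch L(k\Lambda_0)$ is $\widehat W$-invariant, the tensor product has character $\sum_\nu\ch_{s_0s_1}(\mu_0+\nu)$, summed over the weights of $L(k\Lambda_0)$ with multiplicity. By Lemma~\ref{lem:rec}, the span of the $c_x$ with $x\in\mathcal Y_0\cup\{e\}$ is stable under right translation. Hence each term is a combination of the $\ch_x(\xi)$ with $\xi$ dominant and $x$ in this set. So only these $x$ can label composition factors of $V_k$.

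Let $\mathsf a=\sum_{w\in W}\varepsilon(w)w$. Then $\ch V^{k-2}=\sum_xn_x\ch_x(\mu)$, where $n_x$ is the coefficient of $e$ in $\mathsf aC'_x$. We have $\mathsf aC'_x=0$ unless $x$ is shortest in $Wx$, and all such elements of length at most $5$ lie in $\mathcal Y_0\cup\{e\}$. For $y$ shortest in $Wy$, we have $\mathsf ay(1+s)=0$ unless $ys$ is shortest in $Wys$. With $x_{-1}=e$, the multiplication rule now gives, by induction,
\[
\mathsf aC'_{x_j}=\mathsf a(x_j+x_{j-1})\quad(0\le j\le5),
\]
and then
\[
\mathsf aC'_{x_*}=\mathsf a(x_3+x_2)(1+s_0),\qquad \mathsf aC'_{x_6}=\mathsf a(x_5+x_4)(1+s_0).
\]
So $n_e=n_{s_0}=1$, and $n_x=0$ for the other $x\in\mathcal Y_0$.
\end{proof}

\begin{lemma}\label{lem:mod}
The module $L(-\Lambda_1)$ is a module over the vertex algebra $L(-2\Lambda_0)$. The submodule of $L(-\Lambda_1)\otimes L(k\Lambda_0)$ generated by the highest weight vector is $L(k\Lambda_0-\Lambda_1)$, which is therefore a $V_k$-module.
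\end{lemma}

\begin{proof}
Let $e_{\alpha_j},f_{\alpha_j}$ be the Chevalley generators. The operator $f_{\alpha_0}$ is not locally nilpotent on the simple module $L(-2\Lambda_0)$, so it is injective and we may invert it. The modes of the maximal ideal of $V^{-2}$ span a space on which $\operatorname{ad}f_{\alpha_0}$ acts locally nilpotently. Hence they still vanish on the localised module. The vector $f_{\alpha_0}^{-1}\one$ is killed by $e_{\alpha_1}$ and $e_{\alpha_2}$. It is also killed by $e_{\alpha_0}$, because the highest weight has label $-2$. Its weight is $-\Lambda_1$ modulo $\delta$. This proves the first statement.

Put $\mu_0=\widehat\rho-\Lambda_1$. The tensor product has character $\sum_\nu\ch_{s_1}(\mu_0+\nu)$ as above. For a weight $\nu$ of $L(k\Lambda_0)$ we have $(\nu,\nu)\le(k\Lambda_0,k\Lambda_0)$ and $(\mu_0,\nu)\le(\mu_0,k\Lambda_0)$. Equality in the second requires $k\Lambda_0-\nu\in\Z\alpha_1$, hence $\nu=k\Lambda_0$. So the generalised eigenspace of the Casimir operator containing the highest weight vector has character $\ch_{s_1}(\mu_0+k\Lambda_0)$, which is that of $L(k\Lambda_0-\Lambda_1)$.
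\end{proof}

\section{The theta series}\label{sec:theta}

We now insert Lemma~\ref{lem:d} into Proposition~\ref{prop:trace}. Define
\[
\Theta^0_\sigma=\sum_{a,b}w^0_\sigma\,q^{\kappa\Q(a,b)+a+b},\qquad
\Theta^1_\sigma=q^{3-\kappa}\sum_{a,b}w^1_\sigma\,q^{\kappa\Q(a,b)+2a+3b},
\]
with $\omega=e^{2\pi i/3}$ and the following coefficients.
\[
\begin{array}{c|ccc}
\sigma&1&(12)&(123)\\\hline
w^0_\sigma&1+3\kappa a&[a,b\text{ even}]-[a+k,\,b\text{ odd}]&\omega^{a-b}\\[2pt]
w^1_\sigma&4a-b&(-1)^a[b\text{ odd}]&\leg{a-b}
\end{array}
\]
All six series have leading term $1$.

\begin{proposition}\label{prop:theta}
For $k\ge0$, the trace of $\sigma q^{L_0}$ on $H_-(L(k\Lambda_0-\Lambda_1))$ is $\doteq\Theta^0_\sigma/D_\sigma$. For $k\ge1$, if $H_+(V_k)\neq0$, the trace on $H_+(V_k)$ is $\doteq\Theta^1_\sigma/D_\sigma$.
\end{proposition}

\begin{proof}
Throughout, $\gamma=a\bar\theta+b\theta$ and $u$ runs over the sixth roots of unity. We use orthogonality of the characters $u^j$. For $p\in\mathsf L$, the function $u\mapsto\chi(up)$ involves only $u^0,u^3$, and $u\mapsto\psi(up)$ involves only $u^0,u^{\pm2}$. The same holds with $\theta+up$ in place of $up$. The function $u\mapsto\langle u\xi\rangle_\sigma$ involves $u^{\pm1}$ for $\sigma=1$, even powers for $\sigma=(12)$, and $u^3$ for $\sigma=(123)$. We also use
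\[
\sum_u\re(u\alpha)\re(u\beta)=3\re(\alpha\bar\beta),\qquad\sum_u\eta(u\nu)=8[\nu\in2\mathsf P]-2,\qquad\zeta\theta=\theta-\bar\theta=i\sqrt3 .
\]

\emph{The case $r=0$.} The character is $\ch_{s_1}(\mu)$, where $\mu$ has finite part $1$ and is fixed by $s_1$. The term $A(y0)$ cancels between $y$ and $ys_1$. The remaining terms are indexed by the weights $u\xi$, where $\xi=1+\kappa\gamma$. As $(|\xi|^2-1)/3\kappa=\kappa\Q(a,b)+a+b$, the coefficient to be computed is
\[
w=\sum_u\big\{A(u(\gamma+\bar\theta))-A(u(\gamma+\theta))\big\}\langle u\xi\rangle_\sigma .
\]
The exponent is symmetric in $a$ and $b$.

For $\sigma=1$, only the linear term $-\re(p\bar\theta)/9$ of $A$ contributes. It gives $w=\re\xi=1+\frac32\kappa(a+b)$, which we may replace by $1+3\kappa a$.

For $\sigma=(123)$, we have $\langle u\xi\rangle_\sigma=u^3$, and only $\chi/9$ contributes. It gives $w=\leg{a-b+1}-\leg{a-b-1}=\omega^{a-b}+\omega^{b-a}$.

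For $\sigma=(12)$, the part of $A(up)$ coming from $|p|^2$ and $\chi$ gives a contribution which is antisymmetric in $a$ and $b$, and so cancels. Since $\psi(p)=\eta(p/\theta)$, what remains is
\[
w=2[(\gamma+\theta)/\theta\equiv\xi]-2[(\gamma+\bar\theta)/\theta\equiv\xi],
\]
with congruences modulo $2\mathsf P$. In the field $\mathsf P/2\mathsf P$, the two conditions say that $(1+\kappa\theta)\gamma/\theta$ equals $0$, respectively $\zeta$. The first means that $a,b$ are even. The second means that $a+k$ and $b$ are odd.

\emph{The case $r=1$.} Here $\mu$ has finite part $\rho$. Write $y=t_{\theta+v\gamma}v$ with $v\in W$, and $\xi=\rho+\kappa\gamma$. Then $y\rho-\kappa\theta=v\xi$ and $(|\xi|^2-7)/3\kappa=\kappa\Q(a,b)+2a+3b$. Adding $\kappa\theta$ changes $\langle\cdot\rangle_\sigma$ at most by a fixed sign. Up to this sign, the coefficient for $\ch_{s_0}(\mu)$ is
\[
w=-\sum_u\big\{A(\theta+u\gamma)\langle u\xi\rangle_\sigma-A(\theta+u\bar\gamma)\langle u\bar\xi\rangle_\sigma\big\}.
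\]
A constant in place of $A$ gives zero. So $\ch_e(\mu)$ contributes nothing, and $c'=1$ in Lemma~\ref{lem:vac} if $H_+(V_k)\ne0$.

For $\sigma=1$, only the term $\re(p\bar\theta)/9$ of $A(\theta+p)$ contributes. It gives $w=-\frac2{\sqrt3}\im(\gamma\bar\xi)=4a-b$.

For $\sigma=(123)$, we have $\langle u\xi\rangle_\sigma=\langle u\bar\xi\rangle_\sigma=u^3$ and $\sum_uu^3\chi(\theta+u\gamma)=9\leg{a-b}$. So $w=2\leg{a-b}$.

For $\sigma=(12)$, the contributions of $|p|^2$ and $\chi$ cancel between the two terms, and
\[
w=\tfrac12\sum_u\big\{[u\gamma\equiv\theta]\eta(u\xi)-[u\bar\gamma\equiv\theta]\eta(u\bar\xi)\big\}.
\]
In $\mathsf P/2\mathsf P$ we have $\theta=\zeta^2$, and conjugation is squaring. So $w=0$ if $\gamma\equiv0$. Otherwise $w=\eta(\zeta^2\tau)-\eta(\zeta^2\tau^2)$, where $\tau=\xi/\gamma=\zeta/\gamma+\kappa$. This is $2$ for $\tau=\zeta$, $-2$ for $\tau=\zeta^2$, and $0$ otherwise. Hence $w=-2(-1)^{a+\kappa}[b\text{ odd}]$.
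\end{proof}

For $\sigma=1$, the coefficients $\re\xi$ and $\im(\gamma\bar\xi)=\im(\xi\bar\rho)/\kappa$ are linear forms in $\xi$. This justifies the modularity statement after Theorem~\ref{th:main}.

\section{Proof of the theorems}\label{sec:proof}

By Proposition~\ref{prop:theta} with $k=0$, we have $H_-(L(-\Lambda_1))\ne0$. By Lemma~\ref{lem:mod} this is a module over $H_+(L(-2\Lambda_0))$, which is therefore nonzero too. So Lemma~\ref{lem:urod} applies in both cases. We define
\[
\W_k=H_+(V_k),\qquad\mathcal N_k=H_-(L(k\Lambda_0-\Lambda_1)).
\]

\begin{proof}[Proof of Theorem~\ref{th:voa}]
\emph{Step 1: the vertex algebra.} By (R2), $\W_k=\W^{k-2}/J$ for an ideal $J$. Lemma~\ref{lem:urod} shows that $\gr J$ kills $\one\in L(k\Lambda_0)$. So $\gr J\subset I_k$ by Proposition~\ref{prop:m}. In particular $\W_k\ne0$, and its graded dimension is $\Theta_1^1/(q)_\infty^4$.

The six terms of $\Theta^1_1$ with $\Q(a,b)=1$ add up to $(1-q)^4(1-q^2)$. Among those with $\Q(a,b)=3$, the smallest exponent occurs only at $(-1,-1)$, which gives $-3q^{2k+2}$. The terms with $\Q(a,b)\ge4$ have larger exponents, since $(2a+3b)^2\le\frac{28}3\Q(a,b)$ and $\kappa\ge3$. Thus
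\[
\Theta_1^1=(1-q)^4(1-q^2)-3q^{2k+2}+O(q^{2k+3}).
\]
By (R1), the graded dimension of $\W^{k-2}$ is $(1-q)^4(1-q^2)/(q)_\infty^4$. So $J$ has dimension $3$ in weight $2k+2$. In this weight, $I_k$ is spanned by the three vectors $e_i(-1)^{k+1}$. They must therefore lie in $\gr J$.

It follows that the fields $e_i(z)^{k+1}$ vanish on the vertex algebra $\gr\W_k$ and on all its modules. By Proposition~\ref{prop:m}, $\gr J=I_k$ and $\gr\W_k=U_k\cong A_k$.

\emph{Step 2: the module.} By Lemma~\ref{lem:mod}, $\mathcal N_k$ is a $\W_k$-module. By (R3), it is generated by its lowest weight space, which is spanned by the class of $\mathsf z$. We twist the action of $S_3$ by a character so that it fixes this class. Then $\gr\mathcal N_k$ is a module over $\gr\W_k$. By Step 1 and Proposition~\ref{prop:m}, it is a quotient of $U_k$ with the grading $\deg_0$. Lemma~\ref{lem:urod} says that no nonzero element of $U_k$ is lost in this quotient. So $\gr\mathcal N_k\cong A_k$.

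\emph{Step 3: classical freeness.} The $C_2$-algebra of $\W^{k-2}$ is the polynomial ring $\C[e_1,e_2,e_3,h]$. For $a+b=k+1$, Step 1 gives an element of $J$ with leading term $e_i(-1)^ah(-1)^b$. Its image in this ring is $e_i^ah^b$ plus terms of smaller degree. So the $C_2$-algebra of $\W_k$ is finite-dimensional, and its arc algebra has an associated graded which is a quotient of $A_k$. This arc algebra maps onto the associated graded of $\W_k$ for Li's filtration, which has the graded dimension of $A_k$. The map is therefore an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:main}, \ref{th:two} and \ref{th:three}]
Propositions~\ref{prop:sum} and \ref{prop:theta}, Theorem~\ref{th:voa} and a comparison of leading terms give
\[
S^r_\sigma=\Theta^r_\sigma/D_\sigma .
\]
This is Theorem~\ref{th:main} and the second identity of Theorem~\ref{th:two}. It remains to factor four theta series.

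In $\Theta^1_{(12)}$, put $b=2m-1$ and $a=n-m$. We get
\[
\Theta^1_{(12)}=\sum_n(-1)^nq^{\kappa n(n-1)+2n}\sum_m(-1)^mq^{3\kappa m(m-1)+4m}.
\]
For even $k$, put $a=m+n$ and $b=m-n$ in $\Theta^0_{(12)}$. We get
\[
\Theta^0_{(12)}=\sum_n(-1)^nq^{\kappa n^2}\sum_m(-1)^mq^{3\kappa m^2+2m}.
\]
In both cases Jacobi's triple product identity concludes.

For $\Theta^0_{(123)}$, we take $(p,z)=(q^\kappa,q)$ in the identity of Hirschhorn, Garvan and Borwein \cite{HGB},
\[
\sum_{a,b}\omega^{a-b}p^{\Q(a,b)}z^{a+b}=(p;p)_\infty(p^3;p^3)_\infty\frac{(pz,p/z;p)_\infty}{(p^3z,p^3/z;p^3)_\infty}.
\]
For $\Theta^1_{(123)}$, we take $(p,x,y)=(q^{3\kappa},q,q^2)$ in Macdonald's identity \cite{Mac} of type $A_2^{(1)}$,
\[
\sum_{a,b}\leg{a-b}p^{(\Q(a,b)-1)/3}x^{b+1}y^{a+b+1}=(p,p,x,p/x,y,p/y,xy,p/xy;p)_\infty .\qedhere
\]
\end{proof}

\section{Discussion}\label{sec:disc}

The sums with zero, two and three legs are now all characters of vertex algebras: the Virasoro algebra, the affine algebra of type $A_1^{(1)}$, and the subregular $W$-algebra of type $G_2$. The base $q^3$ in the Kanade--Russell sums reflects the component group $S_3$ of the subregular orbit.

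We have not obtained the second symmetric Kanade--Russell identity. The natural candidate is the module $H_-(L((k-1)\Lambda_0-\Lambda_1+\Lambda_2))$. It has a two-dimensional lowest weight space, and our argument would need an analogue of Proposition~\ref{prop:m} for non-cyclic modules. We also do not know a $q$-series or bijective proof of Theorem~\ref{th:main}, even for $k=1$. Another question is to find difference conditions on four-coloured partitions, in the style of \cite{AAG,Dou}, with the generating function of the corollary.

Finally, the proof of Lemma~\ref{lem:urod} uses nothing special about $G_2$. The distinguished orbits $F_4(a_3)$ and $E_8(a_7)$ have component groups $S_4$ and $S_5$, and it would be interesting to know whether their centralisers lead to identities with these symmetries.

\end{document}
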